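\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Tot}{Tot}
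\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Nek}{\mathrm{Nek}}
\newcommand{\PT}{\mathrm{PT}}

\begin{document}

\title[Selmer complexes and Poitou--Tate complexes]{On Selmer complexes and Poitou--Tate complexes of arbitrary Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macias Castillo and Sano identified Nekov\'a\v{r}'s Selmer complex modulo $p^n$ with a ``Poitou--Tate complex'', under hypotheses on Galois invariants, Tamagawa factors and core vertices. We give necessary and sufficient conditions for such an identification. We then prove that it holds with none of these hypotheses once the representation is tensored with a suitable three-term resolution of the trivial representation. As applications, we express the determinant of a Selmer complex through Stark systems, and we compare the derived $p$-adic heights of Bertolini--Darmon, Howard and Nekov\'a\v{r} in every degree for ordinary abelian varieties.
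\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The Selmer complexes of Nekov\'a\v{r} \cite{nek} behave well under base change and duality, but they are defined by cochains. Classical descent arguments use other data, namely Selmer groups relaxed at auxiliary primes and their localization maps. To move determinants and Bockstein maps from one language to the other, one needs a comparison in the derived category.

Results of this kind were obtained by Burns and Macias Castillo \cite[Lemma 10.7]{BMC} for abelian varieties, and by Kataoka \cite[Proposition 5.8]{kataoka} for Galois cohomology without local conditions. The strongest one we know is due to Macias Castillo and Sano \cite[Theorem 2.20]{MS}. For an elliptic curve, its hypotheses exclude rational $p$-torsion, anomalous primes and Tamagawa numbers divisible by $p$. They also require a core vertex, which is usually produced from an assumption on the image of Galois.

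In this article we address the following questions.
\begin{itemize}
\item[(a)] When exactly is a Selmer complex a Poitou--Tate complex?
\item[(b)] Is there a form of the comparison which is true for every representation?
\item[(c)] How far do the applications to Stark systems and derived heights extend?
\end{itemize}

\subsection{Selmer and Poitou--Tate complexes}

Throughout, $p$ is a prime and $K$ is a number field, which is totally imaginary if $p=2$. Let $T$ be a $\ZZ_p$-lattice with a continuous action of $G_K$, unramified almost everywhere. Suppose given, for each $v\mid p$, an exact sequence $0\to T_v^+\to T\to T_v^-\to 0$ of $G_{K_v}$-lattices. Write $C_\Nek(T)$ for the associated Selmer complex. On $A_n:=T/p^n$ we have the Selmer structure $\cF$ given by $T_v^+$ at $p$ and by the Bloch--Kato condition elsewhere. For a finite set $S$ of places, containing the infinite, $p$-adic and ramified ones, the Poitou--Tate complex of \cite{MS} is
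$$C_{\PT,S}(A_n):=\Big[H^1(G_{K,S},A_n)\to\bigoplus_{v\in S_f}H^1_{/\cF}(K_v,A_n)\Big],$$
in degrees one and two. Our answer to (a) is the following.

\begin{theorem}[See Theorem \ref{criterion}]\label{intro1}
There is an isomorphism $C_{\PT,S}(A_n)\simeq C_\Nek(T)/p^n$ in the derived category, compatible with the natural maps from $H^1$ to $H^1(G_{K,S},A_n)$, if and only if the following conditions hold.
\begin{itemize}
\item[(C1)] $H^1_{\rm ur}(K_v,T)=H^1_f(K_v,T)$ for every finite $v\nmid p$.
\item[(C2)] The map $H^0(K,A_n)\to\bigoplus_{v\mid p}H^0(K_v,A_{n,v}^-)$ is bijective.
\item[(C3)] The map $H^0(K,A_n^D)\to\bigoplus_{v\mid p}H^0(K_v,(A_{n,v}^+)^D)$ is bijective.
\item[(C4)] $\Sha^1_S(A_n^D)=0$.
\end{itemize}
Here $(-)^D$ is the Cartier dual.
\end{theorem}

Thus the hypotheses of \cite{MS} cannot simply be deleted. For example, the comparison is false for every elliptic curve with $E(K)[p]=0$ and an anomalous prime above $p$. Condition (C4) can also fail, for all $S$, while the other conditions hold (Example \ref{counter}).

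Our main result answers (b). It says that all four obstructions disappear when $T$ is replaced by a quasi-isomorphic complex.

\begin{theorem}[See Theorems \ref{main} and \ref{core}]\label{intro2}
For every $T$ and $(T_v^+)_{v\mid p}$ there is a complex of Galois lattices $W=[W^{-1}\to W^0\to W^1]$, quasi-isomorphic to the trivial representation $\ZZ_p$, with the following property. For every $n\geq1$ the three modules $A_n\otimes W^i$ have a common core vertex $\fn$, and
$$C_\Nek(T)/p^n\simeq\Tot\Big[H^1_{\cF^\fn}(K,A_n\otimes W^\bullet)\to\bigoplus_{\fq\mid\fn}H^1_{/\cF}(K_\fq,A_n\otimes W^\bullet)\Big].$$
Moreover, $C_\Nek(T)$ is the derived inverse limit over $n$ of the Poitou--Tate complexes of $A_n\otimes W$.
\end{theorem}

The right hand side is a complex of finite free $\ZZ/p^n$-modules in degrees $0$ to $3$, and only first cohomology groups occur in it. The complex $W$ does not depend on $n$, and three terms are needed in general (Remark \ref{length}).

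\begin{remark}
Both comparisons are equivariant for any order $\cR$ acting on the data. We do not need $\cR$ to be commutative or Gorenstein, or $T$ to be $\cR$-free. Conditions on $\cR$ enter only when one wants the terms to be free over $\cR/p^n$ (Hypothesis \ref{hyp free}).
\end{remark}

\begin{remark}
Hypothesis 2.11 of \cite{MS} says that (C1) holds and that all groups in (C2) and (C3) vanish. The core vertex assumed in Hypothesis 2.17 of loc.\ cit.\ gives (C4) for large $S$. So Theorem \ref{intro1} recovers the quasi-isomorphism of \cite[Theorem 2.20]{MS}. Selmer complexes and Selmer structures are also compared by Bullach and Burns \cite[\S 3]{BB}, who handle the lack of core vertices in a different way, by weakening their definition.
\end{remark}

Theorem \ref{intro1} follows from a filtration of the Selmer complex by truncations. The new ingredient in Theorem \ref{intro2} is the construction of $W$, from the Kummer extensions of two global units and a layer of the cyclotomic $\ZZ_p$-extension. The first unit takes care of (C2), and the second of (C3) and (C4). The cyclotomic layer makes the Tamagawa factors of the three terms cancel.

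\subsection{Stark systems}

Stark systems were introduced in \cite{MR2}; see \cite{sakamoto} and \cite{angurel} for larger coefficient rings. Under the hypotheses recalled above, \cite[Theorem 3.4]{MS} identifies them with the determinant of the Selmer complex. In general we have the following.

\begin{theorem}[See Corollary \ref{stark}]
For every $T$ and $n$ there is an isomorphism
$${\det}^{-1}_{\ZZ_p}(C_\Nek(T))/p^n\simeq\bigotimes_{i=-1}^{1}{\rm SS}(A_n\otimes W^i)^{(-1)^i}.$$
\end{theorem}

Here the singular quotients at auxiliary primes are allowed to be free of any rank. We make no claim about higher Fitting ideals in this generality.

\subsection{Derived $p$-adic heights}

Bertolini and Darmon \cite{BD} defined the $k$-th derived height of an elliptic curve for $k\leq p-1$, by lifting a Selmer class at the cost of ramification at auxiliary primes and adding up local Tate pairings. They assume that $p$ is non-anomalous and prime to the Tamagawa numbers, and that the image of Galois modulo $p$ contains a Cartan subgroup. In that range, \cite[Theorem 4.2]{MS} compares their pairing with that of Nekov\'a\v{r}. The filtration behind Theorem \ref{intro1} removes these restrictions.

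\begin{theorem}[See Theorem \ref{heights} and Corollary \ref{howard}]
Let $E/K$ be an abelian variety with good ordinary reduction above $p$, and let $K_\infty/K$ be a $\ZZ_p$-extension. For every $k\geq1$, the procedure of Bertolini and Darmon yields the $k$-th derived height of Nekov\'a\v{r} after tensoring with $\QQ_p$. The denominators are bounded independently of $k$ and $K_\infty$, and there are none under the assumptions of \cite{BD}. In the setting of \cite[\S 3]{howard}, the derived heights of Howard agree with these up to sign, after multiplication by a fixed power of $p$.
\end{theorem}

\subsection{Organization}

The complexes are defined in \S\S\ref{sec nek} and \ref{sec PT}. The criterion is proved in \S\ref{sec crit} and the main theorem in \S\ref{sec main}. Core vertices and Stark systems are treated in \S\ref{sec stark}, and heights in \S\ref{sec heights}.

\subsection{Notation}

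For a finite place $v$, we write $G_v$, $I_v$ and $\Fr_v$ for the decomposition group, the inertia group and the Frobenius. A \emph{Galois lattice} is a finite free $\ZZ_p$-module $Y$ with a continuous action of $G_K$, unramified almost everywhere. We put $Y^*:=\Hom_{\ZZ_p}(Y,\ZZ_p)$. Unadorned tensor products are over $\ZZ_p$. Continuous cochains, cocycles and coboundaries are denoted by $C^\bullet$, $Z^\bullet$ and $B^\bullet$.

The letter $S$ denotes a finite set of places which contains those above $p$ and $\infty$ and those at which the modules under discussion ramify. Its subset of finite places is $S_f$, and $G_{K,S}$ is the Galois group of the maximal extension unramified outside $S$. For a finite $p$-primary module $B$ with Pontryagin dual $B^\vee$, we put $B^D:=B^\vee(1)$ and
$$\Sha^1_S(B):=\ker\Big(H^1(G_{K,S},B)\to\bigoplus_{v\in S_f}H^1(K_v,B)\Big).$$
For Selmer structures we follow \cite{MR}. In particular, $\cG^*$ is the dual of $\cG$, and $\cG^\fn$ is $\cG$ relaxed at the primes dividing $\fn$.

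We use global duality in two forms. First, $H^i(G_{K,S},B)=0$ for $i\geq3$, and
\begin{equation}\label{PT1}
0\to\Sha^1_S(B^D)^\vee\to H^2(G_{K,S},B)\to\bigoplus_{v\in S_f}H^2(K_v,B)\to H^0(K,B^D)^\vee\to0
\end{equation}
is exact \cite[Theorem I.4.10]{milne}. Second, if $\cG$ is unramified outside $S$, then by \cite[Theorem 2.3.4]{MR}
\begin{equation}\label{PT2}
\coker\Big(H^1(G_{K,S},B)\to\bigoplus_{v\in S_f}H^1_{/\cG}(K_v,B)\Big)\hookrightarrow H^1_{\cG^*}(K,B^D)^\vee.
\end{equation}

\section{Selmer complexes}

\subsection{Nekov\'a\v{r}'s Selmer complexes}\label{sec nek}

Let $\cO$ be the ring of integers of a finite extension of $\QQ_p$, with uniformizer $\pi$. Let $\cR$ be an associative $\cO$-algebra, finite and free over $\cO$.

A \emph{Greenberg lattice} is a Galois lattice $T$ with a commuting action of $\cR$, together with an $\cR[G_v]$-submodule $T_v^+$ for each $v\mid p$ such that $T_v^-:=T/T_v^+$ is $\cO$-free. We put $\cR_n:=\cR/\pi^n$, $A_n:=T/\pi^n$ and $A_{n,v}^\pm:=T_v^\pm/\pi^n$. If $Y$ is a Galois lattice, then $T\otimes Y$ is a Greenberg lattice, with submodules $T_v^+\otimes Y$.

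Let $X$ be a lattice or a finite module, and let $U=(U_v)_{v\in S_f}$ be a family of subcomplexes $U_v\subset C^\bullet(G_v,X)$, with quotients $Q_v$. We define a complex $C(X,U)$ by
$$C(X,U)^i:=C^i(G_{K,S},X)\oplus\bigoplus_{v\in S_f}Q_v^{i-1},\qquad d(a,\alpha):=(da,\ {\rm loc}(a)-d\alpha).$$

For $v\nmid p$, let $\Phi_v(T)$ be the $\cO$-torsion submodule of $H^1(I_v,T)$. It is finite, and it is zero if $T$ is unramified at $v$. The group $H^1_f(K_v,T)$ consists of the classes whose restriction to $I_v$ lies in $\Phi_v(T)$. By inflation-restriction,
$$\Tam_v(T):=H^1_f(K_v,T)/H^1_{\rm ur}(K_v,T)\simeq\Phi_v(T)^{\Fr_v=1}.$$
Let $Z^1_f(G_v,T)$ be the module of cocycles with class in $H^1_f(K_v,T)$.

\begin{definition}
For $v\mid p$ put $U_v=U_v^f:=C^\bullet(G_v,T_v^+)$. For $v\nmid p$ put
$$U_v:=C^\bullet(G_v/I_v,T^{I_v}),\qquad U_v^f:=U_v+[T\to Z^1_f(G_v,T)]\subset C^\bullet(G_v,T).$$
Denote the quotients by $Q_v$ and $Q_v^f$. We set
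$$C_\Nek(T):=C(T,U)\quad\text{and}\quad C_f(T):=C(T,U^f).$$
\end{definition}

The first complex represents Nekov\'a\v{r}'s Selmer complex \cite[Definition 2.2]{MS}, since the cone of an injection is quasi-isomorphic to its cokernel. The second is a variant in the spirit of \cite[\S 6.7]{nek}. Both are functors of $T$ with values in complexes. For $S\subset S'$, inflation gives maps of complexes, and the one for $C_\Nek(T)$ is a quasi-isomorphism \cite[Proposition 7.8.8]{nek}.

The Selmer structure $\cF$ on $A_n$ is that of \cite[Definition 2.5]{MS}: the group $H^1_\cF(K_v,A_n)$ is the image of $H^1(K_v,A_{n,v}^+)$ if $v\mid p$, and the image of $H^1_f(K_v,T)$ if $v\nmid p$.

\begin{lemma}\label{local}\
\begin{itemize}
\item[(i)] The terms of $Q_v$ and $Q_v^f$ are $\cO$-torsion-free. Hence the derived reductions of $C_\Nek(T)$ and $C_f(T)$ modulo $\pi^n$ are $C(A_n,U/\pi^n)$ and $C(A_n,U^f/\pi^n)$.
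\item[(ii)] The kernel of the surjection $C_\Nek(T)\to C_f(T)$ is acyclic outside degree two, and its $H^2$ is $\bigoplus_{v\nmid p}\Tam_v(T)$.
\item[(iii)] Let $v\nmid p$. Then $U_v/\pi^n$ and $U_v^f/\pi^n$ are acyclic in degrees $\geq2$, and
$$H^0(Q_v/\pi^n)\simeq\Tam_v(T)[\pi^n],\qquad H^0(Q_v^f/\pi^n)=0.$$
The image of $H^1(U_v^f/\pi^n)$ in $H^1(K_v,A_n)$ is $H^1_\cF(K_v,A_n)$. Its quotient by the image of $H^1(U_v/\pi^n)$ is $\Tam_v(T)/\pi^n$.
\end{itemize}
\end{lemma}

\begin{proof}
For $v\mid p$ we have $Q_v=C^\bullet(G_v,T_v^-)$. Let $v\nmid p$. The cohomology of $U_v$ is $T^{G_v}$ in degree zero and $H^1_{\rm ur}(K_v,T)$ in degree one. The complex $U_v^f$ has $1$-cocycles $Z^1_f(G_v,T)$, and it has the same terms and coboundaries as $U_v$ in degrees $\geq2$. So its cohomology is $T^{G_v}$ and $H^1_f(K_v,T)$. This gives (ii).

The terms of $Q_v$ are visibly torsion-free, and $Q_v^f$ has the same terms in degrees $\geq2$. In degree zero $Q_v^f$ vanishes. Thus the kernel of its differential in degree one is $H^1(K_v,T)/H^1_f(K_v,T)$, which is torsion-free. This gives (i), and it also shows that $H^1_f(K_v,T)/\pi^n$ injects into $H^1(K_v,A_n)$. Finally $H^0(Q_v)=0$, and $H^1(Q_v)$ has torsion submodule $\Tam_v(T)$. Now (iii) follows from the long exact sequences for multiplication by $\pi^n$.
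\end{proof}

\subsection{Poitou--Tate complexes}\label{sec PT}

\begin{definition}
As in \cite[Definition 2.7]{MS}, we put
$$C_{\PT,S}(A_n):=\Big[H^1(G_{K,S},A_n)\xrightarrow{\lambda}\bigoplus_{v\in S_f}H^1_{/\cF}(K_v,A_n)\Big]$$
in degrees one and two, and we write $C_\PT:=\varinjlim_SC_{\PT,S}$. For a square-free product $\fn$ of primes not dividing $p$ at which $T$ is unramified, we put
$$C_{\PT,\fn}(A_n):=\big[H^1_{\cF^\fn}(K,A_n)\xrightarrow{\lambda_\fn}Z_\fn(A_n)\big],\qquad Z_\fn(A_n):=\bigoplus_{\fq\mid\fn}H^1_{/\cF}(K_\fq,A_n).$$
For a bounded complex $W$ of Galois lattices, $C_{\PT,S}(A_n\otimes W)$ is the total complex of $i\mapsto C_{\PT,S}(A_n\otimes W^i)$. We extend $C_\PT$, $C_{\PT,\fn}$, $C_\Nek$ and $C_f$ in the same way.
\end{definition}

Conditions (C1)--(C4) of Theorem \ref{intro1} make sense verbatim for a Greenberg lattice.

\begin{theorem}\label{criterion}
For any Greenberg lattice $T$ and any $n$ and $S$, the following are equivalent.
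\begin{itemize}
\item[(a)] There is an isomorphism $\varphi:C_{\PT,S}(A_n)\to C_\Nek(T)/\pi^n$ in $D(\cR_n)$ such that
$$H^1_\cF(K,A_n)\xrightarrow{H^1(\varphi)}H^1(C_\Nek(T)/\pi^n)\to H^1(G_{K,S},A_n)$$
is the inclusion.
\item[(b)] Conditions {\rm(C1)--(C4)} hold.
\end{itemize}
In this case there is a canonical choice of $\varphi$.
\end{theorem}

\begin{theorem}\label{main}
Let $T$ be any Greenberg lattice. There is a complex $W$ of Galois lattices in degrees $-1,0,1$, quasi-isomorphic to $\ZZ_p$, for which the following hold.
\begin{itemize}
\item[(i)] For each $n\geq1$ and all sufficiently large $S$ there is an isomorphism
$$C_{\PT,S}(A_n\otimes W)\simeq C_\Nek(T)/\pi^n\quad\text{in }D(\cR_n).$$
\item[(ii)] There is an isomorphism $\mathbf{R}\varprojlim_nC_\PT(A_n\otimes W)\simeq C_\Nek(T)$ in $D(\cR)$.
\end{itemize}
These isomorphisms involve no choices other than those made to construct $W$.
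\end{theorem}

\subsection{Proof of Theorem \ref{criterion}}\label{sec crit}

\subsubsection{A filtration}

Let $B$ be a finite $\cR_n[G_{K,S}]$-module. In the next lemma, $U$ is any family of subcomplexes $U_v\subset C^\bullet(G_v,B)$ which are acyclic in degrees $\geq3$. Let $L_v$ be the image of $H^1(U_v)$ in $H^1(K_v,B)$. Localization and (\ref{PT1}) give maps
\begin{gather*}
\epsilon^0:H^0(K,B)\to\bigoplus_{v\in S_f}H^0(Q_v),\qquad\epsilon^2:\bigoplus_{v\in S_f}H^2(U_v)\to H^0(K,B^D)^\vee,\\
\lambda_U:H^1(G_{K,S},B)\to\bigoplus_{v\in S_f}H^1(K_v,B)/L_v.
\end{gather*}

\begin{lemma}\label{filtration}
The complex $C:=C(B,U)$ has subcomplexes $C'\subset C''$, functorial in $(B,U)$, with the following properties.
\begin{itemize}
\item[(i)] $H^0(C')=\ker\epsilon^0$, $H^1(C')=\coker\epsilon^0$, and $C'$ is acyclic in other degrees.
\item[(ii)] $C''/C'$ is the two-term complex given by $\lambda_U$, in degrees one and two.
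\item[(iii)] $C/C''$ is acyclic outside degrees two and three. Its $H^3$ is $\coker\epsilon^2$, and there is an exact sequence
$$0\to\Sha^1_S(B^D)^\vee\to H^2(C/C'')\to\ker\epsilon^2\to0.$$
\item[(iv)] $H^3(C)\simeq\coker\epsilon^2$, and $0\to\coker\lambda_U\to H^2(C)\to H^2(C/C'')\to0$ is exact.
\end{itemize}
\end{lemma}

\begin{proof}
Put $X:=C^\bullet(G_{K,S},B)$ and $X_v:=C^\bullet(G_v,B)$. For $D\in\{X,X_v,U_v\}$ let
$$D':=[D^0\to B^1(D)],\qquad D'':=[D^0\to Z^1(D)],\qquad\overline D:=D/D''.$$
Let $Q_v'$ and $Q_v''$ be the images of $X_v'$ and $X_v''$ in $Q_v$. Let $C'$ consist of the pairs $(a,\alpha)$ with $a\in X'$ and $\alpha_v\in Q_v'$, and define $C''$ likewise.

The complexes $X'$ and $Q_v'$ have cohomology only in degree zero, equal to $H^0(K,B)$ and $H^0(Q_v)$. This proves (i). The complexes $X''/X'$ and $Q_v''/Q_v'$ are $H^1(G_{K,S},B)$ and $H^1(K_v,B)/L_v$ placed in degree one. This proves (ii).

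Each $\overline D$ has cohomology only in degree two, equal to $H^2(D)$. Let $Y$ be the cone of $\overline X\to\bigoplus_v\overline X_v$, shifted by $-1$. By (\ref{PT1}), its cohomology is $\Sha^1_S(B^D)^\vee$ in degree two and $H^0(K,B^D)^\vee$ in degree three. Since $U_v\cap X_v''=U_v''$, we have $Q_v/Q_v''=\overline X_v/\overline U_v$. So there is an exact sequence
$$0\to\bigoplus_v\overline U_v[-1]\to Y\to C/C''\to0,$$
whose long exact sequence is (iii). By (i) and (ii), $H^2(C'')=\coker\lambda_U$ and $H^i(C'')=0$ for $i\geq3$. As $H^1(C/C'')=0$, we obtain (iv).
\end{proof}

\begin{proposition}\label{zigzag}
There are maps of complexes
\begin{equation}\label{eq zigzag}
C_{\PT,S}(A_n)\longleftarrow C''\longrightarrow C_f(T)/\pi^n,
\end{equation}
functorial in $T$ and compatible with change of $S$ and $n$. Under {\rm(C2)--(C4)}, both are quasi-isomorphisms.
\end{proposition}

\begin{proof}
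Apply Lemma \ref{filtration} to $(A_n,U^f/\pi^n)$. By Lemma \ref{local}(iii) we have $\lambda_U=\lambda$, and places $v\nmid p$ do not contribute to $\epsilon^0$ or $\epsilon^2$. So $\epsilon^0$ is the map in (C2), and by local duality $\epsilon^2$ is dual to the map in (C3). Under (C2)--(C4), both $C'$ and $C/C''$ are acyclic.
\end{proof}

\subsubsection{Completion of the proof}

Assume (b). By Lemma \ref{local}, the map $C_\Nek(T)/\pi^n\to C_f(T)/\pi^n$ is a quasi-isomorphism. Together with (\ref{eq zigzag}), it defines $\varphi$. Each of the three maps preserves the class of the global component of a $1$-cocycle. Hence (a) holds.

Assume (a). We apply Lemma \ref{filtration} to $(A_n,U/\pi^n)$, so that $C=C_\Nek(T)/\pi^n$. By the definition of $C$, the sequence
\begin{equation}\label{H1}
0\to H^0(C)\to H^0(K,A_n)\xrightarrow{\epsilon^0}\bigoplus_{v\in S_f}H^0(Q_v/\pi^n)\to H^1(C)\to\ker\lambda_U\to0
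\end{equation}
is exact. By (a), we have $H^0(C)=H^3(C)=0$, and $H^1(C)$ maps isomorphically onto $\ker\lambda$. Therefore $\epsilon^0$ is bijective, $\epsilon^2$ is surjective, and $\ker\lambda_U=\ker\lambda$. The last equality and Lemma \ref{local}(iii) give
$$\#\coker\lambda_U=\#\coker\lambda\cdot\prod_{v\nmid p}\#(\Tam_v(T)/\pi^n).$$
By Lemma \ref{filtration}(iii) and (iv), it follows that
\begin{equation}\label{count}
\frac{\#H^2(C)}{\#H^2(C_{\PT,S}(A_n))}=\#\Sha^1_S(A_n^D)\cdot\#\ker\epsilon^2\cdot\prod_{v\nmid p}\#(\Tam_v(T)/\pi^n).
\end{equation}
The left hand side is $1$, so every factor on the right is $1$. This proves (C4), (C3) and (C1). By (C1), $H^0(Q_v/\pi^n)=0$ for $v\nmid p$. So the bijectivity of $\epsilon^0$ is (C2). \qed

\begin{example}\label{counter}
Let $p$ be odd. We give a lattice satisfying \cite[Hypothesis 2.11]{MS} for which, when $n$ is large, the two complexes are not isomorphic for any $S$. The locally trivial class comes from the classical device of dimension shifting.

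Let $G:=(\ZZ/p)^2\rtimes\{\pm1\}$. Define $X$ by an exact sequence $0\to X\to P_1\to P_0\to\ZZ_p\to0$ taken from a minimal projective resolution over $\ZZ_p[G]$. Then $\Hom_G(P_1,\FF_p)=H^1(G,\FF_p)=0$. The invariants and coinvariants of $P_1/p$ are isomorphic, so $H^0(G,X/p)=0$. For each subgroup $H$ we have
$$H^1(H,X\otimes\QQ_p/\ZZ_p)\simeq\widehat H^0(H,\ZZ_p)=\ZZ_p/\#H.$$
For $H=G$, the class of $p$ is non-zero and dies on every cyclic subgroup. Hence $H^1(G,X/p^n)$ contains such a class for all large $n$.

Put $r:=4p^2$. The splitting field of $x^r-x-1$ over $\QQ$ has group $\mathfrak S_r$, and its non-trivial inertia groups at finite places are generated by transpositions \cite{osada}. It is unramified at $p$, since $p\mid r$. Embed $G$ in $\mathfrak A_r$ by two copies of the regular action, and let $K$ be its fixed field. The resulting $G$-extension of $K$ is unramified at all finite places, so its decomposition groups are cyclic.

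Take $T:=X^*(1)$ and $T_v^+:=0$. Then (C1) holds, and $A_n^D=X/p^n$. For $v\mid p$, the group $I_v$ acts on $T/p$ by a non-trivial character. Thus all groups in (C2) and (C3) vanish. So (\ref{count}) is valid, and it shows that the groups $H^2$ have different orders, because $\Sha^1_S(X/p^n)\neq0$.
\end{example}

\subsection{Proof of Theorem \ref{main}}\label{sec main}

In \S\ref{step1} we construct lattices from units, and in \S\ref{step2} we prove two vanishing results for them. The complex $W$ is defined in \S\ref{step3}. The proof is finished in \S\ref{step4}.

\subsubsection{Kummer lattices}\label{step1}

Let $\ell\geq7$ be a prime not dividing $p(p-1)$. Let $\Sigma$ be a finite set of finite places not dividing $p\ell$.

\begin{lemma}\label{unit}
There are an extension $F/K$ of degree $\ell$ and a unit $u\in\cO_F^\times$ with $N_{F/K}(u)=1$ such that
\begin{itemize}
\item[(i)] every $v\mid p$ is inert in $F$, and $u$ is not a $p$-th power in $F_v$;
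\item[(ii)] every $v\in\Sigma$ is unramified in $F$;
\item[(iii)] the Galois closure $\widetilde F/K$ has group $\mathfrak S_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
At finitely many places we prescribe a monic integral polynomial $f_v$ of degree $\ell$ with constant term $-1$.

For $v\mid p$, let $F_v/K_v$ be unramified of degree $\ell$. As $\ell\neq p$, the principal units of norm one form a direct factor of $F_v^\times$. It is a finitely generated $\ZZ_p$-module of positive rank. So it contains an element $u_v$ which is not a $p$-th power in $F_v$. We have $u_v\notin K_v$, since otherwise $u_v^\ell=1$ and so $u_v=1$. Let $f_v$ be the minimal polynomial of $u_v$.

For $v\in\Sigma$, let $f_v:=x^\ell-1$. Finally, take one more place $w$, with large residue field $\FF_w$. Choose $f_w$ so that its reduction has distinct roots $1,b_1^{\pm1},\dots,b_{(\ell-3)/2}^{\pm1},\beta^{\pm1}$, where $b_i\in\FF_w$, and $\beta\notin\FF_w$ has norm one in the quadratic extension of $\FF_w$.

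Choose a monic $f\in\cO_K[x]$ of degree $\ell$ with constant term $-1$ which is close to all these polynomials. For $v\mid p$, it has a root in $F_v$ close to $u_v$, so it is irreducible over $K_v$. Let $u$ be a root of $f$ and put $F:=K(u)$. Then $u$ is a unit of norm one, and (i) and (ii) hold. The Galois group of $f$ contains an $\ell$-cycle and a transposition, which gives (iii).
\end{proof}

Let $N$ be the kernel of the trace map ${\rm Ind}_{G_F}^{G_K}\ZZ_p(1)\to\ZZ_p(1)$. It is a direct summand of the induced module, because $\ell\neq p$. By Shapiro's lemma, the Kummer class of $u$ lies in $H^1(K,N)$. It defines an extension of Galois lattices
\begin{equation}\label{kummer}
0\to N\to M\to\ZZ_p\to0.
\end{equation}
For $v\nmid p$, the unit $u$ is a $p^a$-th power in $F\otimes_KK_v^{\rm ur}$ for every $a$. Hence (\ref{kummer}) \emph{splits over $I_v$ for every $v\nmid p$}. In particular, $M$ is unramified at $\Sigma$.

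\subsubsection{Two vanishing results}\label{step2}

In the next two lemmas, $Y$ is either $N$ or $M$.

\begin{lemma}\label{vanish0}
Let $v\mid p$, and let $H\subset G_v$ be an open normal subgroup of index prime to $\ell$. Then $H^0(H,B\otimes Y)=0$ for every finite $p$-primary module $B$ on which $H$ acts trivially.
\end{lemma}

\begin{proof}
We may assume that $B=\FF_p$ and, after shrinking $H$, that $H$ acts trivially on $\mu_p$. By Lemma \ref{unit}(i), $H$ permutes the $\ell$ embeddings of $F$ transitively. So $H^0(H,N/p)=0$, and the restriction map $H^1(K_v,N/p)\to H^1(H,N/p)$ is injective. Since $u$ is not a $p$-th power in $F_v$, the reduction of (\ref{kummer}) does not split over $H$. Hence $H^0(H,M/p)=0$.
\end{proof}

Fix $n\geq1$. Let $L/K$ be a finite Galois extension of degree prime to $\ell$ which contains $\mu_{p^n}$ and the quadratic subextension of $\widetilde F/K$. Put $\widetilde L:=L\widetilde F$. Since $\mathfrak A_\ell$ is simple, $\Delta:=\Gal(\widetilde L/L)$ is isomorphic to $\mathfrak A_\ell$. The class of (\ref{kummer}) restricts to a $G_K$-equivariant homomorphism
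$$\kappa:G_{\widetilde L}\to N/p^n.$$
Let $\Omega$ be the set of $g\in G_{\widetilde L}$ such that $\kappa(g)$ is either zero or not divisible by $p$. It is stable under conjugation by $G_K$. Let $\cP(L)$ be the set of primes $\fq\nmid p$ which split completely in $\widetilde L$ and satisfy $\Fr_\fq\in\Omega$.

\begin{lemma}\label{vanish1}
Let $B$ be a finite $\ZZ/p^n[\Gal(L/K)]$-module. If a class in $H^1(K,B\otimes Y)$ is locally trivial at all but finitely many $\fq\in\cP(L)$, then it is zero.
\end{lemma}

\begin{proof}
By Lemma \ref{vanish0}, $H^0(L,B\otimes Y)=0$. So it is enough to show that the class dies over $L$. By Shapiro's lemma, $H^1(\Delta,B\otimes N)$ is a direct summand of $\Hom(\mathfrak A_{\ell-1},B(1))=0$. Hence restriction gives an injection
\begin{equation}\label{inj}
H^1(L,B\otimes N)\hookrightarrow\Hom_\Delta(G_{\widetilde L}^{\rm ab},B\otimes N).
\end{equation}
Since $H^0(L,M/p)=0$, the case $B=\FF_p$ of (\ref{inj}) shows that $\kappa$ is non-zero modulo $p$. Thus $\Omega$ contains the complement of a proper subgroup of $G_{\widetilde L}$, and so it generates $G_{\widetilde L}$.

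Let $x$ be a cocycle representing the class. By the Chebotarev density theorem,
$$x(g)\in(g-1)(B\otimes Y)\quad\text{for all }g\in\Omega.$$
If $Y=N$, then $x$ vanishes on $\Omega$, hence on $G_{\widetilde L}$, and we conclude by (\ref{inj}).

Let $Y=M$. The condition now reads $x(g)\in B\otimes\kappa(g)$ for $g\in\Omega$. The homomorphism $G_L\to B$ induced by $x$ therefore vanishes on $G_{\widetilde L}$, and it is zero because $\Delta$ is perfect. So $x|_{G_L}$ takes values in $B\otimes N$. As $x$ vanishes on $\ker\kappa\subset\Omega$, we have $x|_{G_{\widetilde L}}=h\circ\kappa$ for a $\Delta$-homomorphism $h:\im\kappa\to B\otimes N$.

Let $\sigma\in\Delta$ be an $\ell$-cycle. Then $N/p^n$ is free of rank one over
$$\ZZ_p[\sigma]/(p^n,\ 1+\sigma+\dots+\sigma^{\ell-1}),$$
which is a principal ideal ring since $\ell\neq p$. So $\im\kappa$ is generated over $\ZZ_p[\sigma]$ by a single element $\kappa(g_0)$. This element is not divisible by $p$. Hence $g_0\in\Omega$, and $h(\kappa(g_0))=b\otimes\kappa(g_0)$ for some $b\in B$. By $\sigma$-equivariance, $x(g)=b\otimes\kappa(g)$ for all $g\in G_{\widetilde L}$. By (\ref{inj}), the class of $x|_{G_L}$ in $H^1(L,B\otimes N)$ is the image of $b$ under the connecting map of (\ref{kummer}). It therefore dies in $H^1(L,B\otimes M)$.
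\end{proof}

\subsubsection{Definition of the resolution}\label{step3}

Let $\Sigma$ be the set of finite places $v\nmid p$ at which $T$ ramifies. Choose primes $7\leq\ell_1<\ell_2$ which lie below no place of $\Sigma$ and do not divide $p(p-1)\cdot\#\Aut(T/\pi)$. Let $F_j$, $N_j$ and $M_j$ be given by \S\ref{step1} for $\ell=\ell_j$. Let $S_0$ consist of $\Sigma$, the places above $p$ and $\infty$, and the places ramified in $F_1F_2$.

Let $\Gamma_m$ be the Galois group of the $m$-th layer of the cyclotomic $\ZZ_p$-extension of $K$. We put
$$J^0:=M_2^*,\qquad J^1:=N_2^*,\qquad P^0:=M_1\otimes\ZZ_p[\Gamma_m],\qquad P^{-1}:=\ker(P^0\to\ZZ_p),$$
where the last map is the product of $M_1\to\ZZ_p$ and the augmentation. The sequences
\begin{equation}\label{two}
0\to P^{-1}\to P^0\to\ZZ_p\to0,\qquad0\to\ZZ_p\to J^0\to J^1\to0
\end{equation}
are exact, and they split over $I_v$ for every $v\nmid p$. We define
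$$W:=[P^{-1}\to P^0]\otimes[J^0\to J^1].$$
Each $W^i$ is a direct sum of lattices $P^a\otimes J^b$, and there are quasi-isomorphisms $W\to J^\bullet\leftarrow\ZZ_p$.

It remains to fix $m$. For $v\nmid p$, the order of $\Fr_v$ in $\Gamma_m$ tends to infinity with $m$. We can therefore choose $m$ so that the following holds.
\begin{itemize}
\item[($\ast$)] For each finite $v\nmid p$ and each $b\in\{0,1\}$, the order of $\Fr_v$ in $\Gamma_m$ is divisible by the $p$-part of $\#\Phi\cdot\#\Aut(\Phi)$, where $\Phi:=\Phi_v(T\otimes M_1\otimes J^b)$.
\end{itemize}
This is a finite set of conditions, as $\Phi=0$ for $v\notin S_0$.

\begin{lemma}\label{tam}
The natural maps
$$C_f(T\otimes W)\longleftarrow C_\Nek(T\otimes W)\longrightarrow C_\Nek(T\otimes J^\bullet)\longleftarrow C_\Nek(T)$$
are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Tensor either sequence in (\ref{two}) with a Greenberg lattice. The result stays exact on passing to $(-)_v^+$ for $v\mid p$ and, by the splitting, on passing to $(-)^{I_v}$ for $v\nmid p$. So $C_\Nek$ turns it into a short exact sequence of complexes. This deals with the second and third maps.

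For the first map, it suffices by Lemma \ref{local}(ii) to prove that the complex $\Tam_v(T\otimes W^\bullet)$ is acyclic for each $v\nmid p$. This will follow if
\begin{equation}\label{tam iso}
\Tam_v(T\otimes P^{-1}\otimes J^b)\to\Tam_v(T\otimes P^0\otimes J^b)
\end{equation}
is bijective for $b=0,1$. The functor $\Phi_v$ is exact on sequences which split over $I_v$. Hence (\ref{tam iso}) is injective, and its image is the kernel of the map to $\Tam_v(T\otimes J^b)$. With $\Phi$ as in ($\ast$), the latter map factors through the augmentation
$$\Tam_v(T\otimes P^0\otimes J^b)=(\Phi\otimes\ZZ_p[\Gamma_m])^{\Fr_v=1}\to\Phi.$$
The element $\phi:=\Fr_v^{\#\Aut(\Phi)}$ acts trivially on $\Phi$, and its order in $\Gamma_m$ is divisible by $\#\Phi$. The coefficients of a $\phi$-invariant element of $\Phi\otimes\ZZ_p[\Gamma_m]$ are constant on cosets of $\langle\phi\rangle$, so their sum is zero. Hence (\ref{tam iso}) is surjective.
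\end{proof}

\subsubsection{Completion of the proof}\label{step4}

Fix $n$. Let $L$ be the compositum of the fields cut out by $A_n$, $P^0/p^n$ and $\mu_{p^n}$, and of the quadratic subextension of $\widetilde F_2/K$. Every prime factor of $[L:K]$ divides $\ell_1!\cdot p(p-1)\cdot\#\Aut(T/\pi)$. So $[L:K]$ is prime to $\ell_2$. Let $\cP_n:=\cP(L)\setminus S_0$, where $\cP(L)$ is formed with $M_2$. Let $\cN_n$ be the set of square-free products of primes in $\cP_n$.

\begin{proposition}\label{good}
There is $\fn\in\cN_n$ such that
\begin{equation}\label{dual zero}
H^1_{(\cF^\fn)^*}(K,(A_n\otimes W^i)^D)=0\qquad(i=-1,0,1).
\end{equation}
For any such $\fn$, and any $S$ containing $S_0$ and the primes dividing $\fn$, each $T\otimes W^i$ satisfies {\rm(C2)--(C4)}, and the inclusion $C_{\PT,\fn}(A_n\otimes W^i)\to C_{\PT,S}(A_n\otimes W^i)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
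Let $v\mid p$, and let $B$ be one of $A_n$, $A_{n,v}^+$ and $A_{n,v}^-$. The completion of $\widetilde F_2$ above $v$ has degree $\ell_2$ over $K_v$. So $G_v$ acts on $B\otimes\ZZ_p[\Gamma_m]\otimes J^b$ through a group of order prime to $\ell_1$. By Lemma \ref{vanish0} for $M_1$, the module $B\otimes P^0\otimes J^b$ has no non-zero $G_v$-invariants. Nor does its submodule $B\otimes P^{-1}\otimes J^b$. On the other hand,
$$(B\otimes P^a\otimes J^b)^D=(B\otimes P^a)^D\otimes Y\quad\text{with }Y\in\{M_2,N_2\},$$
and $G_L\cap G_v$ acts trivially on $(B\otimes P^a)^D$. By Lemma \ref{vanish0} for $Y$, this module has no non-zero $G_v$-invariants either. So all groups in (C2) and (C3) vanish for $T\otimes W^i$.

By Lemma \ref{vanish1}, applied to $(A_n\otimes P^a)^D\otimes Y$, every non-zero element of the finite group $H^1_{\cF^*}(K,(A_n\otimes W^i)^D)$ is non-trivial at some prime of $\cP_n$. Let $\fn$ be divisible by one such prime for each element and each $i$. Then (\ref{dual zero}) holds.

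The group in (\ref{dual zero}) contains $\Sha^1_S((A_n\otimes W^i)^D)$, which gives (C4). Finally, the quotient $C_{\PT,S}/C_{\PT,\fn}$ is a two-term complex. Its differential is injective by the definition of $\cF^\fn$, and surjective by (\ref{PT2}) and (\ref{dual zero}).
\end{proof}

Let $S$ be as in Proposition \ref{good}. By Proposition \ref{zigzag}, the maps (\ref{eq zigzag}) are quasi-isomorphisms for each $T\otimes W^i$. They are functorial maps of complexes, so they induce quasi-isomorphisms of total complexes. The maps in Lemma \ref{tam} remain quasi-isomorphisms modulo $\pi^n$, by Lemma \ref{local}(i). We obtain
$$C_{\PT,S}(A_n\otimes W)\simeq C_f(T\otimes W)/\pi^n\simeq C_\Nek(T)/\pi^n,$$
which is Theorem \ref{main}(i).

All maps in this chain commute with enlarging $S$ and with reduction from $n+1$ to $n$. Taking the direct limit over $S$, we get a chain of quasi-isomorphisms of inverse systems which joins $(C_\PT(A_n\otimes W))_n$ to $(C_\Nek(T)/\pi^n)_n$. The derived limit of the second system is $C_\Nek(T)$, since this complex has finitely generated cohomology over $\cO$. This proves (ii). \qed

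\begin{remark}\label{length}
Let $T=\ZZ_p\oplus\ZZ_p(1)$ and $T_v^+=\ZZ_p$. By (\ref{H1}) and Lemma \ref{filtration}(iv), $C_\Nek(T)/p^n$ has non-zero cohomology in degrees $0$ and $3$. So in Theorem \ref{main} neither $W^{-1}$ nor $W^1$ can be omitted in general.
\end{remark}

\section{Stark systems}\label{sec stark}

\subsection{Core vertices}

Following \cite[Definition 2.16]{MS}, we call $\fn$ a \emph{core vertex} for $A_n$ if $H^1_{(\cF^\fn)^*}(K,A_n^D)=0$, and $H^1_{\cF^\fn}(K,A_n)$ and all $H^1_{/\cF}(K_\fq,A_n)$ with $\fq\mid\fn$ are free over $\cR_n$.

\begin{hypothesis}\label{hyp free}
The ring $\cR$ is commutative, local and Gorenstein. The modules $T$, $T_v^\pm$ (for $v\mid p$) and $T^{I_v}$ (for $v\nmid p$) are $\cR$-free, and each $\Phi_v(T)$ has finite projective dimension over $\cR$.
\end{hypothesis}

This is automatic when $\cR=\cO$. It also holds for $T_0\otimes_\cO\cO[G]$ over $\cR=\cO[G]$, where $T_0$ is any Greenberg lattice over $\cO$ and $G$ is the Galois group of a finite abelian $p$-extension unramified outside $p$.

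\begin{theorem}\label{core}
Assume Hypothesis \ref{hyp free}, and let $W$ be as in \S\ref{step3}. Every $\fn\in\cN_n$ satisfying {\rm(\ref{dual zero})} is a core vertex for each $A_n\otimes W^i$, and
$$C_{\PT,\fn}(A_n\otimes W)\simeq C_\Nek(T)/\pi^n.$$
\end{theorem}

\begin{proof}
The isomorphism was obtained in \S\ref{step4}, in view of Proposition \ref{good}. For freeness, it suffices to treat $X:=T\otimes Y$ with $Y=P^a\otimes J^b$.

Let $\fq\in\cP_n$. Then $\Fr_\fq$ acts trivially on $A_n$, $P^a/p^n$, $J^1/p^n$ and $\mu_{p^n}$. By the definition of $\Omega$, the endomorphism $\Fr_\fq-1$ of $J^0/p^n$ is zero, or its image is a free direct summand of rank one. Hence $H^1_{/\cF}(K_\fq,A_n\otimes Y)\simeq(A_n\otimes Y)^{\Fr_\fq=1}$ is a direct sum of copies of $A_n$. So it is free.

We claim that $C_f(X)$ is perfect over $\cR$. At each $v\nmid p$, one of $T$ and $Y$ is unramified. So $X^{I_v}=T^{I_v}\otimes Y^{I_v}$ is free. The cochain complexes of $G_{K,S}$, $G_v$ and $G_v/I_v$ with finite free coefficients are perfect \cite[Proposition 4.2.9]{nek}. Thus $C_\Nek(X)$ is perfect. By Lemma \ref{local}(ii), it remains to see that $\Tam_v(X)$ has finite projective dimension. By (\ref{tam iso}) we may take $a=0$.

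The module $\Phi$ in ($\ast$) is $\Phi_v(T)\otimes M_1\otimes J^b$ or $T\otimes\Phi_v(M_1\otimes J^b)$, so it has finite projective dimension. Let $p^s$ be the order of $\Fr_v$ in $\Gamma_m$. By Shapiro's lemma, $\Tam_v(X)$ is a direct sum of copies of the invariants of $\Fr_v^{p^s}$ on $\Phi$. By ($\ast$), this automorphism has order prime to $p$, so its invariants are a direct summand of $\Phi$. This proves the claim.

Consequently $C_{\PT,\fn}(A_n\otimes Y)\simeq C_f(X)/\pi^n$ is perfect over $\cR_n$. Its second term is free, so its first term has finite projective dimension. As $\cR_n$ is an Artinian local ring, that term is free.
\end{proof}

\subsection{The module of Stark systems}

Assume Hypothesis \ref{hyp free} and let $B:=A_n\otimes W^i$. Let $-r$ be the Euler characteristic of $C_f(T\otimes W^i)$. For $\fn\in\cN_n$ put $r(\fn):=r+\rank_{\cR_n}Z_\fn(B)$. We define
$${\rm SS}(B):=\varprojlim_{\fn\in\cN_n,\ r(\fn)\geq0}\Big({\bigcap}_{\cR_n}^{r(\fn)}H^1_{\cF^\fn}(K,B)\Big)\otimes_{\cR_n}{\det}_{\cR_n}^{-1}(Z_\fn(B)).$$
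Here $\bigcap$ is the exterior bidual. The transition map for $\fm\mid\fn$ is the one attached by \cite[Lemma 3.1]{MS} to the exact sequence
$$0\to H^1_{\cF^\fm}(K,B)\to H^1_{\cF^\fn}(K,B)\to Z_{\fn/\fm}(B).$$
This is \cite[Definition 3.2]{MS}, except that the local terms may have any rank.

\begin{corollary}\label{stark}
Under Hypothesis \ref{hyp free}, each ${\rm SS}(A_n\otimes W^i)$ is free of rank one over $\cR_n$, and
$${\det}_\cR^{-1}(C_\Nek(T))/\pi^n\simeq\bigotimes_{i=-1}^1{\rm SS}(A_n\otimes W^i)^{(-1)^i},$$
the tensor product being over $\cR_n$.
\end{corollary}

\begin{proof}
We argue as in \cite[Proposition 3.3]{MS}. The $\fn$ satisfying (\ref{dual zero}) are cofinal in $\cN_n$. By Theorem \ref{core}, the term of the inverse system at such an $\fn$ is $\det^{-1}(C_{\PT,\fn}(B))$. For two of them, the sequence above is a short exact sequence of free modules by (\ref{PT2}), so the transition map is bijective. Thus ${\rm SS}(B)\simeq\det^{-1}(C_{\PT,\fn}(B))$. Now take determinants in Theorem \ref{core}.
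\end{proof}

\section{Derived $p$-adic heights}\label{sec heights}

Let $E/K$ be an abelian variety with good ordinary reduction $\widetilde E_v/\FF_v$ at each $v\mid p$. We take $\cR=\cO=\ZZ_p$, $T:=T_p(E)$ and $T_v^-:=T_p(\widetilde E_v)$. For a Greenberg lattice $X$, let $X^\dagger:=X^*(1)$, with submodules $(X_v^-)^*(1)$. Then $T^\dagger$ is the Greenberg lattice of the dual abelian variety.

Let $K_\infty/K$ be a $\ZZ_p$-extension with group $\Gamma$. Fix a topological generator $\gamma$, and put $t:=\gamma-1\in\Lambda:=\ZZ_p[[\Gamma]]$. We let $G_K$ act on $\Lambda$ by the inverse of the tautological character, and we set
$$\TT_k:=T\otimes\Lambda/t^k,\qquad C_k:=C_\Nek(\TT_k).$$

\subsection{Derived $p$-adic heights of Nekov\'a\v{r}}

We use the cup products of \cite[\S 6.3]{nek},
$$\cup:H^2(C_\Nek(X)/p^n)\times H^1(C_\Nek(X^\dagger))\to\ZZ/p^n.$$
They are functorial in $X$, and compatible with change of $n$ and with the pairing on compactly supported cohomology. Suppose that $S$ contains the primes dividing $\fn$. The rule $z\mapsto(0,z)$ on cocycles defines $\partial:Z_\fn(A_n)\to H^2(C_1/p^n)$. The last compatibility gives, up to a universal sign,
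\begin{equation}\label{cup}
\partial(z)\cup y=\sum_{\fq\mid\fn}\inv_\fq(z_\fq\cup y).
\end{equation}
We normalize the sign of $\cup$ so that (\ref{cup}) holds.

The sequence $0\to T\xrightarrow{t^k}\TT_{k+1}\to\TT_k\to0$ gives a connecting map $\psi_k:H^1(C_k)\to H^2(C_1)$, and likewise modulo $p^n$. Put
$$\cS^{(k)}(T):=\im(H^1(C_k)\to H^1(C_1)).$$
For $x\in\cS^{(k)}(T)$ with preimage $x_k$, and for $y\in\cS^{(k)}(T^\dagger)$, we set
$$h_k(x,y):=\psi_k(x_k)\cup y\in\ZZ_p.$$
Up to conventions on signs, $h_k(x,y)t^k\in t^k\Lambda/t^{k+1}\Lambda$ is the $k$-th derived height of \cite[\S 11.5]{nek}. See \cite[Appendix A]{MS} for the passage from the spectral sequence to $\psi_k$.

\begin{lemma}\label{indep}
Let $x,y$ be as above. If $x'\in H^1(C_k/p^n)$ has the same image as $x$ in $H^1(C_1/p^n)$, then $\psi_k(x')\cup y\equiv h_k(x,y)\pmod{p^n}$. In particular, $h_k$ is well defined.
\end{lemma}

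\begin{proof}
We may assume that $k\geq2$. Then $x'-x_k=tx''$ with $x''\in H^1(C_{k-1}/p^n)$, and $\psi_k(tx'')=\psi_{k-1}(x'')$. This class is killed by the map induced by $t^{k-1}:T\to\TT_k$. The dual of that map identifies with the projection $T^\dagger\otimes\Lambda/t^k\to T^\dagger$, along which $y$ lifts. So $\psi_{k-1}(x'')\cup y=0$.
\end{proof}

\subsection{Statement}

\begin{definition}
Let $x\in H^1(C_1)$. A \emph{$(k,n)$-lift} of $x$ is a class $\xi\in H^1_{\cF^\fn}(K,\TT_{k+1}/p^n)$, for some square-free product $\fn$ of good primes not dividing $p$, such that
\begin{itemize}
\item $\Fr_\fq$ acts trivially on $\TT_{k+1}/p^n$ and $\mu_{p^n}$ for all $\fq\mid\fn$;
\item $\xi$ and $x$ have the same image in $H^1(K,A_n)$;
\item $\lambda_\fn(\xi)=t^kz$ for some $z\in Z_\fn(A_n)$.
\end{itemize}
The element $z$ is unique, by the first condition. For $y\in H^1(C_\Nek(T^\dagger))$ we put
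$$[\xi,y]:=\sum_{\fq\mid\fn}\inv_\fq(z_\fq\cup y)\in\ZZ/p^n.$$
\end{definition}

\begin{remark}
This is the procedure of Bertolini and Darmon, recalled in \cite[\S\S 4.2 and B.2]{MS}. They work over the $n$-th layer of $K_\infty$. They write one argument as the norm of a class in a relaxed Selmer group whose singular parts are divisible by $t^k$, and they pair these singular parts with local classes whose norm is the other argument. By Shapiro's lemma, that class gives a $(k,n)$-lift, provided that $\Lambda/(p^n,t^{k+1})$ is a quotient of $\ZZ/p^n[\Gamma/\Gamma^{p^n}]$. This is the case for $k\leq p-1$.
\end{remark}

By a theorem of Bogomolov \cite{bogomolov}, the image of $G_K$ in $\Aut(T)$ contains a homothety $\mu\neq1$. Let $e$ be the largest power of $p$ dividing
$$(\mu-1)\cdot\prod_{v\mid p}\#\widetilde E_v(\FF_v)\cdot\prod_{v\nmid p,\ \Tam_v(T)\neq0}\#\Phi_v(T),$$
and put $c:=e^3$. Under the assumptions of Bertolini and Darmon \cite[Hypothesis 4.1]{MS}, $p$ is odd, and the image contains $-1$ modulo $p$ and hence contains $-1$. In that case we may take $\mu=-1$, and $c=1$.

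\begin{theorem}\label{heights}
Let $k\geq1$ and $x\in H^1(C_1)$.
\begin{itemize}
\item[(i)] If $x\in\cS^{(k)}(T)$, then $cx$ has a $(k,n)$-lift for every $n$.
\item[(ii)] If $x$ has a $(k,n)$-lift for every $n$, then $cx\in\cS^{(k)}(T)$.
\item[(iii)] If $x\in\cS^{(k)}(T)$ and $y\in\cS^{(k)}(T^\dagger)$, then every $(k,n)$-lift $\xi$ of $x$ satisfies
$$c\,[\xi,y]\equiv c\,h_k(x,y)\pmod{p^n}.$$
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{heights}}

We first note that $e$ kills the local error terms. For $v\mid p$, the group $H^0(K_v,A_{n,v}^-)$ lies in $\widetilde E_v(\FF_v)$. The dual of $H^2(K_v,A_{n,v}^+)$ lies in the corresponding group for the dual variety, which has the same order. For $v\nmid p$, the group $\Tam_v(\TT_j)=(\Phi_v(T)\otimes\Lambda/t^j)^{\Fr_v=1}$ is killed by $\#\Phi_v(T)$. By d\'evissage, it vanishes if $\Tam_v(T)$ does.

(i) Let $S_1$ be the set of infinite, $p$-adic and bad places. Let $L$ be the field cut out by $\TT_{k+1}/p^n$ and $\mu_{p^n}$. An element acting on $T$ as $\mu$ is central in $\Gal(L/K)$. It acts on $A_n^D$ as $\mu$, since $E$ is isogenous to its dual. By Sah's lemma, $e$ kills $H^1(L/K,A_n^D)$.

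By the Chebotarev density theorem there is a product $\fn$ of primes outside $S_1$, split completely in $L$, such that
$$H:=\ker\Big(H^1(G_{K,S_1},A_n^D)\to\bigoplus_{\fq\mid\fn}H^1(K_\fq,A_n^D)\Big)\subset H^1(L/K,A_n^D).$$
Put $S:=S_1\cup\{\fq\mid\fn\}$, and apply Lemma \ref{filtration} to $C_1/p^n$. It shows that $\coker\partial$ has a filtration with graded pieces
$$\coker(Z_\fn(A_n)\to\coker\lambda_U),\qquad\Sha^1_S(A_n^D)^\vee,\qquad\ker\epsilon^2.$$
The first two are subquotients of $H^\vee$, by (\ref{PT2}) and the inclusion $\Sha^1_S(A_n^D)\subset H$. The third lies in $\bigoplus_{v\mid p}H^2(K_v,A_{n,v}^+)$. So $c$ kills $\coker\partial$.

Let $x_k\in H^1(C_k/p^n)$ lift $x$, and write $\psi_k(cx_k)=\partial(z)$. Represent $z$ by local cocycles $\tilde z$. By the definition of $\psi_k$, a cocycle representing $cx_k$ lifts to a cochain $(a,\alpha)$ of $C_{k+1}/p^n$ with $d(a,\alpha)=(0,t^k\tilde z)$. Then $a$ is a cocycle, and its class is a $(k,n)$-lift of $cx$.

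(ii) and (iii) Let $\xi$ be a $(k,n)$-lift of $x$, and represent $\xi$ and $z$ by cocycles $a$ and $\tilde z$. By Lemma \ref{local}(iii) for $\TT_{k+1}$, the class $e\xi$ comes from $H^1(U_v/p^n)$ at every $v\nmid\fn$. So there is $\alpha$ with
$$d(ea,\alpha)=(0,et^k\tilde z)\quad\text{in }C_{k+1}/p^n.$$
Reducing modulo $t^k$, we get a class $x'\in H^1(C_k/p^n)$ with $\psi_k(x')=e\,\partial(z)$. The classes $x'$ and $ex$ have the same image in $H^1(K,A_n)$. By (\ref{H1}), their images in $H^1(C_1/p^n)$ differ by an element coming from $\bigoplus_vH^0(Q_v/p^n)$, and this group is killed by $e$. Hence $ex'$ lifts $e^2x$.

Now (iii) follows from Lemma \ref{indep} and (\ref{cup}). In the situation of (ii), the lifts of $cx$ to $H^1(C_k/p^n)$ form an inverse system of non-empty finite sets. An element of the limit is a lift of $cx$ to $H^1(C_k)$. \qed

\subsection{Derived $p$-adic heights of Howard}

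Suppose that we are in the setting of \cite[\S 3]{howard}. In particular, $p$ is odd and every $v\mid p$ ramifies in $K_\infty$. We recall the construction of \cite[\S\S 1--2]{howard} modulo $p^n$.

Put $\overline\Lambda:=\Lambda/p^n$ and $\cK:=\overline\Lambda[1/t]$. Give $T\otimes\cK$ the Greenberg condition at $p$ and the unramified condition elsewhere, and give $T\otimes\cK/\overline\Lambda$ the images of these conditions. Do the same for $T^\dagger$. Extend the pairing of $T$ and $T^\dagger$ to $\cK$, linearly in the first variable and semilinearly for $\iota:\gamma\mapsto\gamma^{-1}$ in the second. For Selmer cocycles $s$ and $s'$ with values in $T\otimes\cK/\overline\Lambda$ and $T^\dagger\otimes\cK/\overline\Lambda$, Howard sets
$$\{s,s'\}:=\sum_{v\in S_f}\inv_v(\tilde s\cup\tilde s'_v-\varepsilon)\in\cK/\overline\Lambda.$$
Here $\tilde s$ and $\tilde s'$ are global cochains over $\cK$ lifting $s$ and $s'$, the local cocycles $\tilde s'_v$ lift $s'$ and satisfy the local conditions, and $d\varepsilon=d\tilde s\cup\tilde s'$ modulo $\overline\Lambda$. The value does not depend on these choices \cite[Theorem 1.8]{howard}. It does not change when $S$ is enlarged, since the new terms are unramified.

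The $k$-th derived height of $x$ and $y$ is defined when $t^{-1}x$ and $t^{-1}y$ are divisible by $t^{k-1}$ in the respective Selmer groups. It equals $h_{k,n}^{\rm How}(x,y)\,t^k$, where
$$\{s,t^{-1}y\}=t^{-1}h_{k,n}^{\rm How}(x,y)\quad\text{for a Selmer class $s$ with }t^{k-1}s=t^{-1}x.$$

\begin{corollary}\label{howard}
There is a power $c'$ of $p$ with the following property. For all $k,n\geq1$, $x\in\cS^{(k)}(T)$ and $y\in\cS^{(k)}(T^\dagger)$, the height $h_{k,n}^{\rm How}(c'x,c'y)$ is defined, and
$$h_{k,n}^{\rm How}(c'x,c'y)\equiv-h_k(c'x,c'y)\pmod{p^n}.$$
\end{corollary}

\begin{proof}
We may multiply $x$ and $y$ by powers of $p$ which depend only on $E$ and $K_\infty/K$. By Theorem \ref{heights}, we may then assume that $x$ has a $(k,n)$-lift $\xi$ with $[\xi,y]\equiv h_k(x,y)$. By Lemma \ref{local}(iii), we may also assume that $\xi$ is unramified outside $p\fn$.

Let $v\mid p$. The residue fields of $K_\infty$ above $v$ are finite. So, by local duality, the groups $H^2(K_v,T_v^+\otimes\overline\Lambda)$ and $H^2(K_v,(T^\dagger)_v^+\otimes\overline\Lambda)$ have exponent bounded independently of $n$. They contain the obstructions to the local lifts needed below. At $v\nmid p$ there is no obstruction, since $G_v/I_v$ has cohomological dimension one. Thus we may assume that $s:=t^{-k}\xi$ lies in the Selmer group of $T\otimes\cK/\overline\Lambda$. We may also assume that, at each $v$, a cocycle for $y$ lifts to a cocycle $y_v$ with values in $T^\dagger\otimes\overline\Lambda$ whose class satisfies the Greenberg or the unramified condition. We have $t^{k-1}s=t^{-1}x$. The same argument for the dual variety shows that we may assume the height to be defined.

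Take $\tilde s:=t^{-k}\tilde\xi$, $\tilde s':=t^{-1}\tilde y$ and $\tilde s'_v:=t^{-1}y_v$, where $\tilde\xi$ and $\tilde y$ are cochains over $\overline\Lambda$ lifting cocycles for $\xi$ and $y$. Since $d\tilde\xi$ is divisible by $t^{k+1}$, the cochain $d\tilde s\cup\tilde s'$ vanishes modulo $\overline\Lambda$. So we can take $\varepsilon=0$, and
$$\{s,t^{-1}y\}=t^{-k}\iota(t)^{-1}\sum_{v\in S_f}\inv_v(\xi\cup y_v),$$
where the sum lies in $\overline\Lambda/t^{k+1}$. The terms with $v\nmid\fn$ vanish, by the orthogonality of the local conditions. The remaining terms add up to $t^k[\xi,y]$. As $\iota(t)=-\gamma^{-1}t$, we obtain $h_{k,n}^{\rm How}(x,y)=-[\xi,y]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{angurel} A. Angurel, \emph{Ultra Kolyvagin systems and higher Fitting ideals of Iwasawa Selmer groups}, arXiv:2605.26917.

\bibitem{BD} M. Bertolini and H. Darmon, \emph{Derived $p$-adic heights}, Amer. J. Math. \textbf{117} (1995), 1517--1554.

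\bibitem{bogomolov} F. A. Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $l$-adiques}, C. R. Acad. Sci. Paris \textbf{290} (1980), 701--703.

\bibitem{BB} D. Bullach and D. Burns, \emph{On Euler systems and Nekov\'a\v{r}--Selmer complexes}, arXiv:2509.13894.

\bibitem{BMC} D. Burns and D. Macias Castillo, \emph{On refined conjectures of Birch and Swinnerton-Dyer type for Hasse--Weil--Artin $L$-series}, arXiv:1909.03959.

\bibitem{howard} B. Howard, \emph{Derived $p$-adic heights and $p$-adic $L$-functions}, Amer. J. Math. \textbf{126} (2004), 1315--1340; arXiv:1202.6343.

\bibitem{kataoka} T. Kataoka, \emph{Stark systems and equivariant main conjectures}, Osaka J. Math. \textbf{59} (2022).

\bibitem{MS} D. Macias Castillo and T. Sano, \emph{On Selmer complexes, Stark systems and derived $p$-adic heights}, arXiv:2603.23978.

\bibitem{MR} B. Mazur and K. Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no. 799.

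\bibitem{MR2} B. Mazur and K. Rubin, \emph{Controlling Selmer groups in the higher core rank case}, J. Th\'eor. Nombres Bordeaux \textbf{28} (2016), 145--183.

\bibitem{milne} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem{nek} J. Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem{osada} H. Osada, \emph{The Galois groups of the polynomials $X^n+aX^l+b$}, J. Number Theory \textbf{25} (1987), 230--238.

\bibitem{sakamoto} R. Sakamoto, \emph{Stark systems over Gorenstein local rings}, Algebra Number Theory \textbf{12} (2018), 2295--2326.

\end{thebibliography}

\end{document}
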